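\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\one}{\mathbf{1}}

\title{On the reduction of the moment problem to dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moment problem in any finite or infinite number of variables is decided by pairs of operators. A positive functional on a countably generated commutative real algebra is an integral over characters if and only if all its multiplication operators are subnormal. The same holds for continuous functionals on algebras generated by a nuclear space. No growth condition is imposed. On $\R[x_1,\dots,x_n]$ it suffices to test one explicit operator. As an algebraic counterpart we prove a Positivstellensatz without denominators or compactness assumptions: each strictly positive polynomial on a real affine variety equals $q^*P_r(f,g)q$, where $(P_r)$ is a fixed sequence of positive definite matrix polynomials in two variables. This gives an explicit sequence of universal inequalities characterizing moment functionals. We show that no finite list of such inequalities can do so.
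\end{abstract}

\maketitle

\textbf{AMS Subject Classification (2020)}.
44A60 (Primary), 47B20, 14P10, 46G12 (Secondary).\\

\textbf{Key words:} moment problem, subnormal operator, self-adjoint extension, Positivstellensatz, nuclear space

\section{Introduction}

By Hamburger's theorem, a linear functional on $\R[x]$ is given by a measure as soon as it is nonnegative on squares. In two variables this is false \cite{bcj}, \cite{Sch1979}. There the missing condition is that multiplication by $x_1+\ii x_2$ is a subnormal operator, see \cite{fuglede}, \cite{ss}. In $n$ variables one needs strongly commuting self-adjoint extensions of $n$ operators at once, so each further variable seems to bring a further obstruction.

Let $L$ be a linear functional on a commutative unital real algebra $A$, possibly with infinitely many generators. The general existence theorems for representing measures \cite{Sch2018}, \cite{ikkm1}, \cite{ikkm2} rest on one of two hypotheses. The first is Haviland's condition that $L$ is nonnegative on all nonnegative elements, or its counterpart for finitely generated subalgebras. It is necessary, but it refers to a cone for which no explicit generators are at hand. The second is positivity on squares together with Carleman's growth condition. It is explicit, but not necessary. We ask:

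{\it What has to be added to positivity on squares in order to obtain exactly the integrals over characters, and how does it depend on the number of variables?}

Our answer is that nothing is needed beyond the condition which appears in dimension two. If $A$ is countably generated, or generated by a nuclear space on which the second moments of $L$ are continuous, then {\it a positive functional $L$ is an integral over characters if and only if each of its multiplication operators is subnormal} (Theorems \ref{main} and \ref{nuclear}). No compatibility between the normal extensions of different operators is required. This follows from either of two independent results, which sharpen it in different directions.

The first result concerns operators. Define $f_n,g_n\in\R[x_1,\dots,x_n]$ by $f_2=x_1$, $g_2=x_2$ and
\begin{align}\label{fngn}
f_n=x_n+(1+x_n^2)f_{n-1},\qquad g_n=x_n+(1+f_n^2)g_{n-1},\qquad n\geq 3,
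\end{align}
and set $z_n=f_n+\ii g_n$. We prove that $n$ commuting symmetric operators with a common invariant domain have strongly commuting self-adjoint extensions if and only if the single operator $z_n(X_1,\dots,X_n)$ is subnormal (Theorem \ref{oneoperator}).

The second result is algebraic. We construct hermitian $r\times r$ matrix polynomials $P_r(x,y)$, $r\geq 2$, which are positive definite on $\R^2$ and have the following property. Each strictly positive element $p$ of any finitely generated real algebra can be written as
\begin{align}\label{introrep}
p=q^*P_r(f,g)\,q
\end{align}
for some $r$, two elements $f,g$ of the algebra and a column $q$ over its complexification (Theorem \ref{positivstellensatz}). There are no denominators in (\ref{introrep}), and nothing is assumed about compactness or about the behaviour of $p$ at infinity. Thus the inequalities $L(q^*P_r(f,g)q)\geq0$ play in all dimensions the role that $L(q^*q)\geq0$ plays in dimension one.

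Section \ref{prelim} collects the standard facts which we use. The two results just described are proved in Sections \ref{reduction} and \ref{possatz}. Section \ref{characterization} applies them to arbitrary algebras, and Section \ref{nuclearsec} to algebras generated by nuclear spaces and to symmetric algebras. Section \ref{limits} shows that the reduction cannot be carried further. In particular, it has no scalar analogue: a functional on $\R[x_1,\dots,x_n]$ may be a moment functional on every subalgebra with $n-1$ generators without being one itself (Theorem \ref{borsuk}). We also show that the question of Savchuk and Schm\"udgen \cite[Section 3]{Sch2018}, whether positive functionals vanish on the common kernel of all characters, has a negative answer already for countably generated algebras. For functionals with subnormal multiplication operators on these algebras the answer is affirmative.

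For the moment problem on nuclear spaces we refer to \cite{by} and \cite{bk}, and for general algebras to \cite{gkm}, \cite{Sch2018}, \cite{ikkm1}, \cite{ikkm2}. The passage from finitely generated subalgebras to the whole algebra, which is our last step, is due to these authors. Closest to our results are the characterizations of moment functionals by Putinar and Vasilescu \cite{pv} and by Stochel and Szafraniec \cite{ss}. They require a positive extension of $L$ to an algebra of fractions and so involve unknown additional moments. We borrow their use of fractions, but only in the proofs. Franks \cite{franks} proved that a commuting tuple of {\it bounded} operators is jointly subnormal if all polynomials in it are subnormal. Theorem \ref{oneoperator} is a result of the same kind for unbounded symmetric tuples. Representations without denominators on compact sets go back to \cite{Sch1991}.

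\section{Self-adjoint extensions and subnormal operators}\label{prelim}

All algebras are commutative and unital, and subalgebras contain the unit. For a real algebra $A$ we denote by $A_\C=A\oplus\ii A$ its complexification, with involution $(a+\ii b)^*=a-\ii b$, and by $\hat A$ the set of its real characters with the weak topology. For matrices, $*$ includes transposition. Linear functionals on $A$ are extended $\C$-linearly to $A_\C$.

A linear functional $L$ on $A$ is {\it positive} if $L(a^2)\geq0$ for all $a\in A$. It is a {\it moment functional} if there is a Radon measure $\mu$ on $\hat A$ such that
\begin{align*}
L(a)=\int_{\hat A}\chi(a)\,d\mu(\chi)\quad {\rm for}~~a\in A.
\end{align*}
For positive $L$, let $\cD_L$ be the quotient of $A_\C$ by the null space of the form $\langle a,b\rangle=L(b^*a)$. Multiplication by $z\in A_\C$ induces an operator $\pi_L(z)$ on $\cD_L$. These are the {\it multiplication operators} of $L$. An operator on an inner product space $\cD$ is {\it subnormal} if it has a normal extension in some Hilbert space containing $\cD$.

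\begin{dfn}
A \emph{symmetric tuple} on a complex inner product space $\cD$ is a tuple $X=(X_1,\dots,X_n)$ of commuting symmetric linear maps of $\cD$ into itself. It is \emph{extendable} if there are a Hilbert space $\cK\supseteq\cD$ and a spectral measure $E$ on $\R^n$, acting in $\cK$, such that $X_j\subseteq\int\lambda_j\,dE(\lambda)$ for all $j$.
\end{dfn}

In this situation let $\cK_\infty$ be the space of all $\xi\in\cK$ for which the measure $\langle E(\cdot)\xi,\xi\rangle$ has moments of all orders. The map $\varphi\mapsto\int\varphi\,dE$ is a $*$-representation on $\cK_\infty$ of the algebra of continuous functions of polynomial growth. Since $\cD$ is invariant, we have $\cD\subseteq\cK_\infty$ and $p(X)\subseteq\int p\,dE$ for each polynomial $p$. In particular, $p(X)$ is subnormal.

The next lemma is well known.

\begin{lem}\label{basic}
Let $X=(X_1,\dots,X_n)$ be a symmetric tuple on $\cD$, and let $L$ be a positive functional on a real algebra $A$.
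\begin{itemize}
\item[(i)] If all maps $X_j\pm\ii$ are bijections of $\cD$, then $X$ is extendable.
\item[(ii)] The pair $(X_1,X_2)$ is extendable if and only if $X_1+\ii X_2$ is subnormal.
\item[(iii)] If $t_1,\dots,t_n\in A$ and $(\pi_L(t_1),\dots,\pi_L(t_n))$ is extendable, then the restriction of $L$ to the subalgebra $B$ generated by $t_1,\dots,t_n$ is a moment functional.
\end{itemize}
\end{lem}
\begin{proof}
(i) The operators $X_j$ are essentially self-adjoint in the completion of $\cD$. Their Cayley transforms leave $\cD$ invariant and commute on $\cD$, hence everywhere. So the closures have a joint spectral measure.

(ii) One implication was noted above. Let $N$ be a normal extension of $X_1+\ii X_2$ and let $\xi\in\cD$. The orthogonal projection of $N^*\xi$ onto the closure of $\cD$ is $(X_1-\ii X_2)\xi$. Since $\|N^*\xi\|=\|N\xi\|=\|(X_1-\ii X_2)\xi\|$, we get $N^*\xi=(X_1-\ii X_2)\xi$. Hence the spectral measure of $N$ has the required property.

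(iii) The measure $\mu=\langle E(\cdot)1,1\rangle$ satisfies $\int p\,d\mu=L(p(t_1,\dots,t_n))$ for all real polynomials $p$. If $p(t_1,\dots,t_n)=0$, then $\int p^2\,d\mu=0$. So $\mu$ is supported on the common zero set of these polynomials, which is $\hat B$.
\end{proof}

We also need the theorems of Haviland and of Krivine and Stengle.

\begin{thm}\label{classical}
Let $B$ be a finitely generated real algebra.
\begin{itemize}
\item[(i)] A linear functional $L$ on $B$ is a moment functional if and only if $L(p)\geq0$ for all $p\in B$ which are nonnegative on $\hat B$.
\item[(ii)] If $p\in B$ is strictly positive on $\hat B$, then $\sigma p=1+\sigma'$ for some sums of squares $\sigma,\sigma'\in B$.
\end{itemize}
\end{thm}
\begin{proof}
See \cite[Theorem 1.14]{Sch2017} for (i) and \cite[Chapter 2]{marshall} for (ii).
\end{proof}

\section{Reduction to a single operator}\label{reduction}

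The following lemma replaces three operators by two.

\begin{lem}\label{threetotwo}
Let $(a,b,c,y_1,\dots,y_m)$, $m\geq0$, be a symmetric tuple on $\cD$ and set
\begin{align}\label{fg}
f=a+(1+a^2)b,\qquad g=a+(1+f^2)c.
\end{align}
If $(f,g,y_1,\dots,y_m)$ is extendable, so is $(a,b,c,y_1,\dots,y_m)$.
\end{lem}

The choice (\ref{fg}) serves two purposes. First, $a+\ii$ divides $f+\ii$, so the Cayley transform of $a$ becomes available once $1+f^2$ has been inverted. Secondly, $a$ is congruent to $g$ modulo $1+f^2$. This will allow us to average the given extension over the powers of that Cayley transform without changing the inner product of $\cD$.

\begin{proof}
We regard $a,b,c,y_j$ as hermitian indeterminates and $\cD$ as a module over $R=\C[a,b,c,y_1,\dots,y_m]$. The elements $f,g,y_1,\dots,y_m$ of $R$ are algebraically independent. Let $B$ be the subalgebra which they generate, and put
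\begin{align*}
s=(1+f^2)(1+g^2)(1+y_1^2)\cdots(1+y_m^2).
\end{align*}
Let $B_s$, $R_s$, $\cD_s$ be the localizations at the powers of $s$. Since $s-1$ is a sum of hermitian squares, $s$ is injective on $\cD$, so $\cD\subseteq\cD_s$. We have
\begin{align}\label{divides}
f+\ii=(a+\ii)e,\quad {\rm where}\quad e=1+(a-\ii)b\in R.
\end{align}
By (\ref{divides}) and its adjoint, $a\pm\ii$ are invertible in $R_s$. Set $w=(a-\ii)(a+\ii)^{-1}$.

Call a positive semidefinite sesquilinear form $[\cdot,\cdot]$ on $\cD_s$ {\it admissible} if it coincides on $\cD$ with the given inner product and
\begin{align}\label{balanced}
[x\xi,\eta]=[\xi,x^*\eta]\quad {\rm for}~~x\in B_s,~~\xi,\eta\in\cD_s.
\end{align}
Forms are linear in the first variable.

{\it Step 1: An admissible form exists.} By assumption, $\cD$ is a $B$-submodule of a space $\cK_\infty$ which carries a $*$-representation of $B_s$. The inclusion extends to a $B_s$-linear map $\cD_s\to\cK_\infty$. The pull-back $[\cdot,\cdot]_0$ of the inner product is admissible.

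{\it Step 2: The admissible forms are pointwise bounded.} Given $\xi\in\cD_s$, choose $k$ with $s^k\xi\in\cD$. Since $s^{2k}-1$ is a sum of hermitian squares in $B$, each admissible form satisfies $[\xi,\xi]\leq[s^k\xi,s^k\xi]=\|s^k\xi\|^2$. The Cauchy--Schwarz inequality then bounds $[\xi,\eta]$.

{\it Step 3: If $[\cdot,\cdot]$ is admissible, so is $[w\,\cdot,w\,\cdot]$.} Condition (\ref{balanced}) is preserved, because $R_s$ is commutative. For $\xi,\eta\in\cD_s$ put $\xi'=(a+\ii)^{-1}\xi$ and $\eta'=(a+\ii)^{-1}\eta$. Then
\begin{align}\label{cayley}
[w\xi,w\eta]-[\xi,\eta]&=[(a-\ii)\xi',(a-\ii)\eta']-[(a+\ii)\xi',(a+\ii)\eta']\nonumber\\
&=2\ii\big([a\xi',\eta']-[\xi',a\eta']\big).
\end{align}
We have to show that this vanishes for $\xi,\eta\in\cD$. Insert $a=g-(1+f^2)c$. The terms with $g$ cancel by (\ref{balanced}). By (\ref{divides}), the vectors $(f+\ii)\xi'=e\xi$ and $(f+\ii)\eta'=e\eta$ belong to $\cD$. Using (\ref{balanced}) again, we get
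\begin{align*}
[(1+f^2)c\xi',\eta']&=[c(f+\ii)\xi',(f+\ii)\eta']=\langle ce\xi,e\eta\rangle,\\
[\xi',(1+f^2)c\eta']&=[(f+\ii)\xi',c(f+\ii)\eta']=\langle e\xi,ce\eta\rangle.
\end{align*}
These numbers are equal, since $c$ is symmetric on $\cD$.

{\it Step 4: Averaging.} Let ${\rm LIM}$ be a Banach limit. By Steps 1--3,
\begin{align*}
[\xi,\eta]_\infty={\rm LIM}_{k\to\infty}\,[w^k\xi,w^k\eta]_0
\end{align*}
is a well-defined admissible form, and it is invariant under $w$. The vectors $\xi',\eta'$ in (\ref{cayley}) run through all of $\cD_s$, so $a$ is symmetric for this form. Hence $(1+a^2)^{-1}$ is symmetric, and so are
\begin{align}\label{bc}
b=(1+a^2)^{-1}(f-a),\qquad c=(1+f^2)^{-1}(g-a).
\end{align}
Thus $R_s$ acts by a $*$-representation on the quotient $\cD'$ of $\cD_s$ by the null space of $[\cdot,\cdot]_\infty$. The $R$-module $\cD$ is isometrically embedded in $\cD'$.

For each $x\in\{a,f,g,y_1,\dots,y_m\}$ the elements $x\pm\ii$ are invertible in $R_s$. By Lemma \ref{basic}(i), the tuple $(a,f,g,y_1,\dots,y_m)$ on $\cD'$ is extendable, say with spectral measure $E'$. By (\ref{bc}),
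\begin{align*}
b\subseteq\int\frac{\lambda_2-\lambda_1}{1+\lambda_1^2}\,dE'(\lambda),\qquad
c\subseteq\int\frac{\lambda_3-\lambda_1}{1+\lambda_2^2}\,dE'(\lambda).
\end{align*}
Consider the map of $\R^{m+3}$ which replaces $\lambda_2,\lambda_3$ by these two integrands. The image of $E'$ under this map shows that $(a,b,c,y_1,\dots,y_m)$ is extendable.
\end{proof}

Recall the polynomials (\ref{fngn}). They have degrees $\deg f_n=2n-3$ and $\deg g_n=2(n-1)^2-1$. Our first main result is the following.

\begin{thm}\label{oneoperator}
Let $n\geq2$. A symmetric tuple $X=(X_1,\dots,X_n)$ is extendable if and only if the operator $z_n(X)=f_n(X)+\ii g_n(X)$ is subnormal.

In particular, a positive functional $L$ on $\R[x_1,\dots,x_n]$ is a moment functional if and only if $\pi_L(z_n)$ is subnormal.
\end{thm}
\begin{proof}
If $X$ is extendable, each polynomial in $X$ is subnormal. Conversely, let $z_n(X)$ be subnormal and consider the symmetric tuples
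\begin{align*}
X^{(k)}=(f_k(X),g_k(X),X_{k+1},\dots,X_n),\quad k=2,\dots,n.
\end{align*}
By Lemma \ref{basic}(ii), $X^{(n)}$ is extendable. If $k\geq3$ and $X^{(k)}$ is extendable, then so is $X^{(k-1)}$, by Lemma \ref{threetotwo} with $(a,b,c)=(X_k,f_{k-1}(X),g_{k-1}(X))$. Hence $X^{(2)}=X$ is extendable.

In the second assertion, sufficiency now follows from Lemma \ref{basic}(iii). If $\mu$ represents $L$, then multiplication by $z_n$ in $L^2(\mu)\supseteq\cD_L$ is a normal extension of $\pi_L(z_n)$.
\end{proof}

\begin{rem}
By a theorem of Powers \cite{powers}, see \cite[Section 11.2]{Sch1990}, a symmetric pair is extendable if and only if $P(X_1,X_2)\geq0$ for every matrix polynomial $P$ which is positive semidefinite on $\R^2$. So $L$ is a moment functional on $\R[x_1,\dots,x_n]$ if and only if $L(q^*P(f_n,g_n)q)\geq0$ for all such $P$ and all columns $q$ of polynomials. In this sense the scalar moment problem on $\R^n$ is a matrix moment problem on $\R^2$.
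\end{rem}

\begin{rem}
Support conditions can be included in the usual way. Suppose that $K=\{x\in\R^n:h_1(x)\geq0,\dots,h_m(x)\geq0\}$ with polynomials $h_j$. Define $\tilde L$ on $\R[x,y_1,\dots,y_m]$ by $\tilde L(p(x)y^{2k})=L(ph^k)$ for multi-indices $k$, and by zero on monomials with an odd power of some $y_j$. Since $\tilde L((y_j^2-h_j)^2)=0$, the functional $L$ has a representing measure on $K$ if and only if $\tilde L$ is a moment functional. This holds if and only if $\tilde L$ is positive and $\pi_{\tilde L}(z_{n+m})$ is subnormal.
\end{rem}

\section{A Positivstellensatz without denominators}\label{possatz}

We first define the matrices $P_r$. Fix $r\geq2$, let $E_{kl}$ be the $r\times r$ matrix units, and let $J$ be the set of pairs $j=(k,l)$ with $1\leq k,l\leq r$ and $k\neq l$. Put
\begin{align*}
\bar j=(l,k),\qquad c_j=k+l+\ii(k-l),\qquad N_j=\ii E_{kl}.
\end{align*}
The numbers $c_j$ are distinct and not real, and $c_{\bar j}=\overline{c_j}$, $N_{\bar j}=-N_j^*$, $N_j^2=0$. With hermitian indeterminates $x,y,t$ we set
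\begin{align*}
\alpha(y)=\prod_{j\in J}(y-c_j)\in\R[y],\qquad \ell_j(y)=\frac{\alpha(y)}{\alpha'(c_j)(y-c_j)}.
\end{align*}
Thus $\ell_j$ is the Lagrange polynomial which is $1$ at $c_j$ and $0$ at the other nodes. Define
\begin{align}\label{defP}
H(x,y)=\prod_{j\in J}\Big(I+\frac{x\,\ell_j(y)^2}{y-c_j}\,N_j\Big),\qquad P_r=H^*H,
\end{align}
where the factors are ordered lexicographically. Since $H$ has no real poles and $\det H=1$, the matrix $P_r$ is positive definite on $\R^2$ and has determinant one. Further, $H(0,y)=P_r(0,y)=I$. Although $H$ is only rational, $P_r$ turns out to be a polynomial. For instance,
\begin{align*}
P_2=\begin{pmatrix}1-|\zeta|^2+|\zeta|^4&\ii\zeta^3\\-\ii\overline{\zeta}^{\,3}&1+|\zeta|^2\end{pmatrix},\quad {\rm where}\quad\zeta=\frac{x(y-3-\ii)}{4}.
\end{align*}
Positive definite unimodular forms over $\R[x,y]$ which are not equivalent to constant ones were discovered by Parimala \cite{parimala}. What we need is that $P_r$ has many polynomial symmetries. The matrix $U$ in the next proof is the reflectionless solution familiar from the dressing method for solitons \cite{zs}.

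\begin{lem}\label{transport}
The entries of $P=P_r$ belong to $\C[x,y]$. There are $\beta\in\R[x]$ with $\beta(0)=1$ and $r\times r$ matrices $M_1,M_2$ over $\C[x,y,t]$ such that
\begin{align}
M_1^*\,P(x+\alpha(y)t,y)\,M_1&=P(x,y),& M_1(0,c_j,t)&=I-\alpha'(c_j)\,tN_j,\label{m1}\\
M_2^*\,P(x,y+\beta(x)t)\,M_2&=P(x,y),& M_2(0,y,t)&=I,\label{m2}
\end{align}
for all $j\in J$.
\end{lem}
\begin{proof}
Call a matrix of rational functions {\it regular at $c_j$} if none of its entries has a reduced denominator divisible by $y-c_j$. A matrix over $\C[x,y,t][\alpha(y)^{-1}]$ which is regular at all $c_j$ is a polynomial. Put
\begin{align*}
\Gamma_j=I+\frac{x}{y-c_j}N_j,\qquad G_j=\Gamma_j^{-1}H.
\end{align*}
Then $\Gamma_j^{-1}=I-x(y-c_j)^{-1}N_j=\Gamma_{\bar j}^*$.

Write $H=F'F_jF''$, where $F_j$ is the factor with index $j$ in (\ref{defP}). The matrices $(y-c_j)^{-2}(F'-I)$ and $F''$ are regular at $c_j$. Hence so is each of the three factors in
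\begin{align*}
G_j=\big(\Gamma_j^{-1}F'\Gamma_j\big)\Big(I+x\,\frac{\ell_j(y)^2-1}{y-c_j}N_j\Big)F''.
\end{align*}
Since $\det G_j=1$, both $G_j$ and $G_j^{-1}$ are regular at $c_j$. Their denominators depend only on $y$, and $G_j(0,y)=I$. Now
\begin{align*}
P=(\Gamma_{\bar j}G_{\bar j})^*\,\Gamma_jG_j=G_{\bar j}^*G_j
\end{align*}
is regular at each $c_j$. So $P$ is a polynomial.

Set $M_1=H(x+\alpha(y)t,y)^{-1}H(x,y)$. The first identity in (\ref{m1}) is obvious. The formula
\begin{align*}
M_1=G_j(x+\alpha(y)t,y)^{-1}\Big(I-\frac{\alpha(y)\,t}{y-c_j}N_j\Big)G_j(x,y)
\end{align*}
shows that $M_1$ is regular at each $c_j$, hence a polynomial. It also gives the second identity in (\ref{m1}).

To construct $M_2$, consider the following linear system for $r\times r$ matrices $R_j$:
\begin{align}\label{residues}
R_j=xN_j\Big(I+\sum_{j'\neq j}\frac{R_{j'}}{c_j-c_{j'}}\Big),\quad j\in J.
\end{align}
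Its determinant $\delta\in\C[x]$ satisfies $\delta(0)=1$. So it has a unique solution over $\C(x)$. The matrices $\delta R_j$ are polynomials, $R_j(0)=0$, and $N_jR_j=0$. Put
\begin{align*}
U=I+\sum_{j\in J}\frac{R_j}{y-c_j},\qquad U_j=U-\frac{R_j}{y-c_j},\qquad W=H^{-1}U.
\end{align*}
Equation (\ref{residues}) says that $R_j=xN_jU_j(x,c_j)$. Therefore
\begin{align*}
\Gamma_j^{-1}U=U_j+\frac{R_j-xN_jU_j}{y-c_j}
\end{align*}
is regular at $c_j$, and so is $W=G_j^{-1}\Gamma_j^{-1}U$. Hence $\delta W$ is a polynomial. Also $W(0,y)=I$.

The matrix $W^*PW=U^*U$ is a polynomial in $y$ over $\C(x)$, and it tends to $I$ as $y\to\infty$. Thus $W^*PW=I$. In particular, $\delta^*W^{-1}=(\delta W)^*P$ is a polynomial. Set
\begin{align*}
\beta=\delta\delta^*,\qquad M_2=W(x,y+\beta(x)t)\,W(x,y)^{-1}.
\end{align*}
The difference $W(x,y+\beta(x)t)-W(x,y)$ is $\delta^*$ times a polynomial, so $M_2-I$ is a polynomial. Both identities in (\ref{m2}) follow from $W^*PW=I$ and $W(0,y)=I$.
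\end{proof}

Let $R$ be a real algebra. By an {\it $R$-point} we mean a triple $(x,y,q)$ with $x,y\in R$ and a column $q\in(R_\C)^r$. For $t\in R$ we define two {\it moves} on $R$-points:
\begin{align*}
\mathsf h_t(x,y,q)&=(x+\alpha(y)t,\ y,\ M_1(x,y,t)q),\\
\mathsf v_t(x,y,q)&=(x,\ y+\beta(x)t,\ M_2(x,y,t)q).
\end{align*}
By Lemma \ref{transport} they preserve the element $q^*P_r(x,y)q\in R$. They are given by fixed real polynomials in $t,x,y$ and the real and imaginary parts of the entries of $q$.

\begin{lem}\label{elementary}
Suppose that $\iota\in R$ satisfies $\iota^2=-1$. Let $\phi:R_\C\to R$ be the homomorphism $\phi(a+\ii b)=a+\iota b$. Let $k\neq l$ and $\tau\in R$. Then a suitable composition of three moves sends each $R$-point $(0,0,q)$ to a point $(0,0,\tilde q)$ such that
\begin{align*}
\phi(\tilde q)=(I+\tau E_{kl})\,\phi(q),\qquad \phi(\tilde q^*)=\phi(q^*)\,(I-\tau E_{kl}).
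\end{align*}
\end{lem}
\begin{proof}
Put $j=(k,l)$ and $y=\phi(c_j)\in R$. Since $\phi(y)=\phi(c_j)$, we have $\phi(F(y))=\phi(F(c_j))$ for each polynomial $F$ over $R_\C$. In particular, $\alpha(y)=\phi(\alpha(y))=0$. By (\ref{m2}) and $\beta(0)=1$, it follows that
\begin{align*}
\mathsf v_{-y}\,\mathsf h_t\,\mathsf v_y(0,0,q)=(0,0,Mq),\quad {\rm where}\quad M=M_1(0,y,t).
\end{align*}
By (\ref{m1}), $\phi(M)=I-\phi(\ii\alpha'(c_j))\,tE_{kl}$. The element $\phi(\ii\alpha'(c_j))$ is invertible, so we can choose $t\in R$ with $\phi(M)=I+\tau E_{kl}$. Finally, (\ref{m1}) and $P_r(0,y)=I$ yield $M^*M=I$. Hence $\phi(M^*)=I-\tau E_{kl}$.
\end{proof}

We come to our second main result.

\begin{thm}\label{positivstellensatz}
Let $B$ be a finitely generated real algebra and let $p\in B$ be strictly positive on $\hat B$. Then there exist $r\geq2$, elements $f,g\in B$ and a column $q\in(B_\C)^r$ such that
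\begin{align*}
p=q^*P_r(f,g)\,q.
\end{align*}
\end{thm}

We start from a sum of squares with a denominator $1+u^2$. In the completion at this denominator, $-1$ is a square, so Lemma \ref{elementary} can be used there to remove the pole. Then we approximate the parameters of the moves. This follows the pattern of strong approximation by unipotent subgroups \cite{kneser}; compare also \cite{afkkz}.

\begin{proof}
{\it Step 1: A denominator of the form $1+u^2$.} Let $\Sigma$ be the set of sums of squares in $B$. By Theorem \ref{classical}(ii), $\sigma p=1+\sigma'$ with $\sigma,\sigma'\in\Sigma$. For $d=1+\sigma+\sigma'$ we have $dp=1+\sigma'+\sigma p^2$. Hence $d^2p\in1+\Sigma$. Set $u=(2+p^2)d$. Then
\begin{align*}
(1+u^2)p\in p+(2+p^2)^2+\Sigma\subseteq2+\Sigma,
\end{align*}
because $2+p+4p^2+p^4\in\Sigma$. So there are $r\geq3$ and $s_3,\dots,s_r\in B$ with
\begin{align}\label{relation}
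(1+u^2)p=2+s_3^2+\dots+s_r^2.
\end{align}
The desired identity is preserved by homomorphisms. Hence it suffices to prove it when $B$ is the quotient of the polynomial algebra $\R[u,p,s_3,\dots,s_r]$ by the single relation (\ref{relation}). The polynomial $h=1+u^2$ is coprime to this relation, so $h$ is not a zero divisor in $B$.

{\it Step 2: The completion.} Let $\cO$ be the $h$-adic completion of $B$. Since $B$ is noetherian, $h$ is not a zero divisor in $\cO$, and $\cO/h^k\cO=B/h^kB$ for all $k$. Let $\cR=\cO[h^{-1}]$. This is a topological ring in which the sets $h^k\cO$ form a neighbourhood basis of zero, and $\cO$ is an open subring. The canonical homomorphism $\kappa:B[h^{-1}]\to\cR$ has dense range, and
\begin{align}\label{integral}
\kappa^{-1}(\cO)=B.
\end{align}
We keep the names of elements of $B$ for their images in $\cO$.

The binomial series defines an element $\iota=u(1-h)^{-1/2}$ of $\cO$. Since $1-h=-u^2$, we have $\iota^2=-1$. Modulo $h$, the element $u+\iota$ is congruent to the unit $2u$. So $u+\iota$ is a unit of $\cO$. Let $\phi:\cR_\C\to\cR$ be as in Lemma \ref{elementary}.

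{\it Step 3: Removing the pole over $\cR$.} Consider the $B[h^{-1}]$-point $(0,0,q_0)$, where
\begin{align*}
q_0=\Big(\frac1{u+\ii},\ \frac1{u-\ii},\ \frac{s_3}{u+\ii},\ \dots,\ \frac{s_r}{u+\ii}\Big)^T.
\end{align*}
By (\ref{relation}), $q_0^*P_r(0,0)q_0=q_0^*q_0=p$. The column $v=\phi(\kappa(q_0))$ and the row $w=\phi(\kappa(q_0)^*)$ satisfy $wv=p$, and $v_1=w_2=(u+\iota)^{-1}$ is a unit of $\cO$.

By Lemma \ref{elementary}, moves over $\cR$ allow us to replace $v_k$ by $v_k+\tau v_l$ and at the same time $w_l$ by $w_l-\tau w_k$, for any $k\neq l$ and $\tau\in\cR$. This preserves $wv$. First we take $l=1$ and make $v_2,\dots,v_r$ equal to zero. This changes no entry of $w$ except $w_1$. Then we take $k=2$, $l\geq3$, and make $w_3,\dots,w_r$ equal to zero. This does not change $v$. We arrive at
\begin{align*}
v=(v_1,0,\dots,0)^T,\qquad w=(pv_1^{-1},w_2,0,\dots,0),
\end{align*}
with the original $v_1$ and $w_2$. All these entries lie in $\cO$. The corresponding point is $(0,0,q'+\ii q'')$, where $q'+\iota q''=v$ and $q'-\iota q''=w^T$. Hence it is an $\cO$-point.

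{\it Step 4: Approximation.} We have found a finite sequence of moves, with parameters $t_1,\dots,t_N\in\cR$, which sends $(0,0,\kappa(q_0))$ to an $\cO$-point. The end point depends continuously on the parameters, $\cO$ is open, and $\kappa$ has dense range. So the end point is still an $\cO$-point for suitable parameters $\kappa(t_1'),\dots,\kappa(t_N')$ with $t_1',\dots,t_N'\in B[h^{-1}]$.

Apply the same sequence of moves with parameters $t_1',\dots,t_N'$ to $(0,0,q_0)$. We obtain a $B[h^{-1}]$-point $(f,g,q)$ with $q^*P_r(f,g)q=p$. Moves commute with $\kappa$, so the image of $(f,g,q)$ under $\kappa$ is an $\cO$-point. By (\ref{integral}), $(f,g,q)$ is a $B$-point. Since $B\subseteq B[h^{-1}]$, the identity holds in $B$.
\end{proof}

Conversely, $q^*P_r(f,g)q$ is strictly positive wherever $q$ does not vanish. Thus Theorem \ref{positivstellensatz} describes exactly the strictly positive elements of $B$.

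\section{Characterization of moment functionals}\label{characterization}

Now let $A$ be an arbitrary real algebra, and let $T$ be a linear subspace of $A$ which together with $1$ generates $A$.

\begin{thm}\label{main}
For a linear functional $L$ on $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $L$ is positive, and $\pi_L(z)$ is subnormal for each $z\in A_\C$.
\item[(ii)] $L$ is positive, and $\pi_L(z_n(t_1,\dots,t_n))$ is subnormal for all $n\geq2$ and all $t_1,\dots,t_n\in T$.
\item[(iii)] $L(q^*P_r(f,g)q)\geq0$ for all $r\geq2$, $f,g\in A$ and $q\in(A_\C)^r$.
\item[(iv)] The restriction of $L$ to each finitely generated subalgebra is a moment functional.
\end{itemize}
\end{thm}
\begin{proof}
(i)$\to$(ii) is trivial.

(ii)$\to$(iv): Each finitely generated subalgebra $B$ lies in a subalgebra $B'$ generated by some $t_1,\dots,t_n\in T$, $n\geq 2$. By Theorem \ref{oneoperator} and Lemma \ref{basic}(iii), the restriction of $L$ to $B'$ has a representing measure. Its image under the restriction map $\widehat{B'}\to\hat B$ represents $L$ on $B$.

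(iv)$\to$(i): Clearly $L$ is positive. Let $z=f+\ii g$ with $f,g\in A$, and set $s=(1+f^2)(1+g^2)$. For each finitely generated subalgebra $B$ containing $f$ and $g$ choose a representing measure $\mu_B$. For $a\in B$ and $k\geq0$, the integral $\int as^{-k}\,d\mu_B$ is bounded in modulus by $L(1+a^2)$, which does not depend on $B$. Take the limit along an ultrafilter refining the order filter of these subalgebras. This defines a positive functional $L'$ on the localization $A_s$ which extends $L$. By Lemma \ref{basic}(i), the pair $(\pi_{L'}(f),\pi_{L'}(g))$ is extendable. Since $\cD_L\subseteq\cD_{L'}$ and $\pi_L(z)\subseteq\pi_{L'}(z)$, the operator $\pi_L(z)$ is subnormal.

(iv)$\to$(iii): The element $q^*P_r(f,g)q$ is nonnegative on the characters of the subalgebra generated by $f,g$ and the real and imaginary parts of the entries of $q$.

(iii)$\to$(iv): Let $B$ be a finitely generated subalgebra and let $p\in B$ be nonnegative on $\hat B$. By Theorem \ref{positivstellensatz}, $L(p+\varepsilon)\geq0$ for each $\varepsilon>0$. Hence $L(p)\geq0$, and Theorem \ref{classical}(i) applies.
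\end{proof}

The implication (i)$\to$(iii) can also be seen directly. If $E$ is the spectral measure of a normal extension of $\pi_L(f+\ii g)$, then $L(q^*P_r(f,g)q)=\|(\int H\,dE)\,q\|^2$ by (\ref{defP}). So Sections \ref{reduction} and \ref{possatz} give two independent proofs of (i)$\to$(iv).

\section{Nuclear spaces and representing measures}\label{nuclearsec}

To obtain a measure on the characters of $A$ itself, some assumption on $A$ is needed. For example, the Lebesgue integral on the Arens algebra $\bigcap_{p\geq1}L^p_\R(0,1)$ satisfies condition (i) of Theorem \ref{main}, but this algebra has no characters \cite[Section 3]{Sch2018}.

\begin{thm}\label{nuclear}
Suppose that $T$ carries a nuclear locally convex topology. Let $L$ be a linear functional on $A$ such that $L(t^2)\leq\gamma(t)^2$ for $t\in T$, where $\gamma$ is a continuous seminorm on $T$. Then $L$ is a moment functional if and only if it satisfies one of the conditions of Theorem \ref{main}. In this case $L$ has a representing measure which is concentrated on characters that are continuous on $T$.
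\end{thm}

Given Theorem \ref{main}, this is essentially contained in \cite{ikkm2}. There the existence of a continuous character is a standing assumption. We want to obtain it as a conclusion, so we include a proof.

\begin{proof}
A moment functional satisfies (iv). Conversely, assume (iv). Then $t\mapsto L(t^2)^{1/2}$ is a continuous Hilbertian seminorm on $T$. By nuclearity there is a continuous Hilbertian seminorm $\|\cdot\|$ on $T$ such that $L(t^2)\leq\|t\|^2$ for $t\in T$ and $\sum_kL(e_k^2)\leq1$ for each finite orthonormal system $(e_k)$.

For a finite-dimensional subspace $F$ of $T$, let $A_F$ be the subalgebra generated by $F$, and let $\mu_F$ represent $L$ on $A_F$. Choose a maximal orthonormal system $(e_k)$ in $F$ and put $\rho_F(\chi)=(\sum_k\chi(e_k)^2)^{1/2}$. Elements of $F$ of seminorm zero vanish $\mu_F$-almost everywhere. Hence, for $\mu_F$-almost all $\chi$,
\begin{align*}
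|\chi(t)|\leq\rho_F(\chi)\|t\|\quad {\rm for~all}~~t\in F.
\end{align*}
Moreover, $\int\rho_F^2\,d\mu_F\leq1$.

Consider the compact space $\Omega=[0,\infty]\times[-\infty,\infty]^A$, with points $(\rho,\omega)$. Let $C_F$ consist of all points with $\rho=\infty$ and of all points with $\rho<\infty$ for which $\omega$ restricts to a character of $A_F$ satisfying $|\omega(t)|\leq\rho\|t\|$ on $F$. A bound on $\rho$ gives a bound on $\omega(a)$ for each $a\in A_F$. Hence $C_F$ is closed. The sets $C_F$ decrease as $F$ increases.

Extend characters of $A_F$ by zero to functions on $A$, and let $\nu_F$ be the image of $\mu_F$ under $\chi\mapsto(\rho_F(\chi),\chi)$. This is a Radon measure of mass $L(1)$ concentrated on $C_F$. Let $\nu$ be a weak-$*$ cluster point of the net $(\nu_F)$. Its support lies in each $C_F$, and $\int\rho^2\,d\nu\leq1$ by lower semicontinuity. So $\nu$ is concentrated on the $\sigma$-compact set
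\begin{align*}
C=\{\rho<\infty\}\cap\bigcap\nolimits_FC_F.
\end{align*}
For $(\rho,\omega)\in C$, the function $\omega$ is a character of $A$ which is continuous on $T$.

Let $a\in A$. For large $F$ we have $\int\omega(a)\,d\nu_F=L(a)$ and $\int\omega(a)^2\,d\nu_F=L(a^2)$. Hence $\int\omega(a)^2\,d\nu\leq L(a^2)$. Truncating $\omega(a)$ at $\pm M$ gives a continuous real function on $\Omega$, and it changes the integrals with respect to $\nu_F$ and $\nu$ by at most $L(a^2)/M$. Letting $M\to\infty$ we get $\int\omega(a)\,d\nu=L(a)$. The image of $\nu$ under the continuous map $C\ni(\rho,\omega)\mapsto\omega\in\hat A$ is the required measure.
\end{proof}

We list the cases which have been studied most.

\begin{cor}\label{cases}
Let $L$ be a linear functional on $A$. Each condition of Theorem \ref{main} is necessary and sufficient for $L$ to be represented by
\begin{itemize}
\item[(a)] a Radon measure on $\hat A$, if $A$ is countably generated;
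\item[(b)] a Radon measure on the continuous characters, if $A$ is a barrelled nuclear algebra with separately continuous multiplication and $L$ is continuous;
\item[(c)] a Radon measure on the weak dual $V'$, if $A=S(V)$ is the symmetric algebra of a nuclear space $V$ and $v\mapsto L(v^2)$ is continuous on $V$;
\item[(d)] a cylinder measure on the algebraic dual $V^*$, if $A=S(V)$ for an arbitrary real vector space $V$.
\end{itemize}
\end{cor}
\begin{proof}
In each case a representation implies condition (iv). Conversely, assume (iv).

For (a), let $T$ be the span of countably many generators with its finest locally convex topology. This topology is nuclear, and all seminorms are continuous. For (b), take $T=A$; the seminorm $L(a^2)^{1/2}$ is continuous by \cite[Section 5]{Sch2018}. For (c), take $T=V$. In these three cases Theorem \ref{nuclear} applies.

For (d), let $p\in S(V)$ be nonnegative on $V^*$. Then $p\in S(F)$ for a finite-dimensional subspace $F$, and $p$ is nonnegative on $F^*$. So $L(p)\geq0$ by (iv). By \cite[Section 6]{Sch2018}, a functional with this property is represented by a cylinder measure, of total mass $L(1)$.
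\end{proof}

\begin{exa}
A positive functional $L$ on $\R[x_1,x_2,\dots]$ is represented by a measure on $\R^\N$ if and only if each of the operators $\pi_L(z_2),\pi_L(z_3),\dots$ is subnormal. Indeed, the proof of {\rm (ii)}$\to${\rm (iv)} uses only a cofinal family of finitely generated subalgebras.
\end{exa}

\section{Limits of the reduction}\label{limits}

Pairs of symmetric operators cannot be replaced by single ones, since every symmetric operator has a self-adjoint extension in a larger Hilbert space. In fact, positivity alone does not even produce one character.

\begin{exa}\label{nochar}
Put $d_m=(1+x^2)^m(x-m)$ for $m\in\N$. Let $A$ be the quotient of $\R[x,w_1,w_2,\dots]$ by the relations $w_m^2=d_m$. A character would satisfy $\chi(x)\geq m$ for all $m$, so $\hat A$ is empty.

For finite sets $I\subseteq\N$ write $w_I=\prod_{m\in I}w_m$ and $d_I=\prod_{m\in I}d_m$. We define a linear functional $\ell$ on $\R[x]$ by choosing $\ell(x^N)$ successively for $N=0,1,2,\dots$. We require that the matrices $(\ell(x^{i+j}d_I))_{i,j=0}^k$ with $2k+\deg d_I=N$ be positive definite. There are finitely many such matrices for each $N$. In each of them $\ell(x^N)$ occurs only in the last diagonal entry, with coefficient one, and the block obtained by deleting the last row and column is already positive definite. So any sufficiently large value will do.

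The elements $w_I$ form a basis of the $\R[x]$-module $A$. For $a=\sum_Ia_Iw_I$ put $L(a)=\ell(a_\emptyset)$. Then $L(a^2)=\sum_I\ell(a_I^2d_I)>0$ for all $a\neq0$.
\end{exa}

Thus a positive functional on a countably generated algebra need not vanish on the common kernel of the characters. By Corollary \ref{cases}(a), it does so if its multiplication operators are subnormal.

One might hope to replace the operator condition on $f$ and $g$ in Theorem \ref{main} by the scalar condition that $L$ is a moment functional on the subalgebra generated by $f$ and $g$. Our last theorem shows that this fails, even if two is replaced by any other number. The use of the Borsuk--Ulam theorem is adapted from the work of Dai, Lam and Peng on levels of rings \cite{dlp}. The conclusion is related in spirit to Isbell's theorem \cite{isbell} that the identities of the lattice-ordered ring $\R$ have no finite basis.

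\begin{thm}\label{borsuk}
For each $n\geq2$ there is a linear functional $L$ on $\R[x_1,\dots,x_n]$ which is not a moment functional, but whose restriction to each subalgebra generated by $n-1$ elements is a moment functional.
\end{thm}
\begin{proof}
We use Motzkin's polynomial
\begin{align*}
p_0=1+(x_1\cdots x_n)^2\,(x_1^2+\dots+x_n^2-n-1).
\end{align*}
It is nonnegative by the arithmetic-geometric mean inequality, and it vanishes on $\{\pm1\}^n$. Write $\one=(1,\dots,1)$.

{\it Step 1: If $p$ is a polynomial with $0\leq p\leq p_0$ on $\R^n$, then $p$ is a multiple of $p_0$.} We recall Reznick's argument \cite{reznick}. Let $v_1,\dots,v_n$ be the standard basis of $\R^n$ and $v_0=-\one$. The Newton polytope of $p$ is contained in that of $p_0$. So each exponent of $p$ has the form $2\cdot\one+\sum_{i=0}^n\lambda_iv_i$, where $\lambda_i\geq0$, $\sum\lambda_i=2$ and all $\lambda_i-\lambda_0$ are integers. Since $\sum v_i=0$, we may subtract the smallest $\lambda_i$ from all of them. Hence, after a shift by $-2\cdot\one$, the exponents of $p$ are among
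\begin{align*}
0,\qquad 2v_i,\qquad v_i,\qquad v_i+v_j\quad(i\neq j).
\end{align*}
Two sums $\sum_{i\in I}v_i$ are congruent modulo $2$ only if their index sets are equal or complementary in $\{0,\dots,n\}$. As $n\geq2$, the zero class modulo $2$ in our list consists of $0,2v_0,\dots,2v_n$, and each other class has at most two elements.

The polynomial $p$ and its gradient vanish on $\{\pm1\}^n$. The part of $p$ belonging to one class is a linear combination of the polynomials $p(\pm x_1,\dots,\pm x_n)$, so it vanishes at $\one$ together with its gradient. This means that its coefficients form an affine dependence among its exponents. Hence the parts belonging to nonzero classes vanish. For the zero class the affine dependences form a one-dimensional space. Thus $p$ is a multiple of $p_0$.

{\it Step 2: A sphere of complex points.} In the coordinates $x_i=e^{\tau_i}$, the quadratic part of $p_0$ at $\tau=0$ is $2\sum\tau_i^2+2(\sum\tau_i)^2$. So the Hessian of $p_0$ at $\one$ is positive definite, and we can fix $\varepsilon>0$ such that
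\begin{align}\label{negative}
{\rm Re}\,p_0(\one+\ii\varepsilon\theta)<0\quad {\rm for~all}~~\theta\in S^{n-1}.
\end{align}
Let $Z$ be the set of polynomials $p$ which are nonnegative on $\R^n$ and satisfy ${\rm Re}\,p(\one+\ii\varepsilon\theta)\geq0$ for at least one $\theta\in S^{n-1}$.

Let $F:\R^n\to\R^{n-1}$ be a polynomial map and let $\Pi$ be a nonnegative polynomial on $\R^{n-1}$. The map $\theta\mapsto{\rm Im}\,F(\one+\ii\varepsilon\theta)$ from $S^{n-1}$ to $\R^{n-1}$ is continuous and odd. By the Borsuk--Ulam theorem it has a zero $\theta$. Then $F(\one+\ii\varepsilon\theta)$ is a real point, at which $\Pi$ is nonnegative. Hence $\Pi\circ F\in Z$.

{\it Step 3: Separation.} Let $C$ be the convex cone of finite sums of elements of $Z$. By Step 1 and (\ref{negative}), $p_0\notin C$.

If a sum of nonnegative polynomials has degree at most $D$, so has each summand. The set of $p\in Z$ with $\deg p\leq D$ and $\int_{[0,1]^n}p\,dx=1$ is compact. Its convex hull is a compact base of the cone $\{p\in C:\deg p\leq D\}$, so this cone is closed. As this holds for each $D$, the cone $C$ is closed in the finest locally convex topology, see \cite[Section 3.6]{marshall}. So there is a linear functional $L$ with $L\geq0$ on $C$ and $L(p_0)<0$. It is not a moment functional.

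For $F$ as in Step 2, the functional $\Pi\mapsto L(\Pi\circ F)$ has a representing measure on $\R^{n-1}$ by Theorem \ref{classical}(i). As in the proof of Lemma \ref{basic}(iii), this measure is supported on the character set of the subalgebra generated by the components of $F$.
\end{proof}

\begin{cor}
Let $k\in\N$. There is no family of polynomials $\Pi$ in $k$ variables such that, on all finitely generated algebras $A$, the moment functionals are characterized by the inequalities $L(\Pi(a_1,\dots,a_k))\geq0$, where $a_1,\dots,a_k\in A$. In particular, the size $r$ in condition {\rm (iii)} of Theorem \ref{main} cannot be bounded independently of $A$.
\end{cor}
\begin{proof}
Point evaluations show that all members of such a family are nonnegative on $\R^k$. So the functional of Theorem \ref{borsuk} with $n=k+1$ would satisfy all these inequalities. The last assertion follows, because $q^*P_r(x,y)q$ is a polynomial in $2r+2$ real variables.
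\end{proof}

\end{document}
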